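# Hydrodynamic limit of breather gases on finite-gap backgrounds for the focusing nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic theory of breather gas for the focusing nonlinear Schrödinger equation was obtained by El and Tovbis through a formal limit of the modulation equations on a plane wave background. We derive the dispersion relations and the kinetic equation for the density of states from exact multi-breather solutions with random phases. The derivation is rigorous, and it holds on every finite-gap background, at every density and for all macroscopic times. The limit is governed by a concave variational problem whose kernel is the odd part of the Green function of the background spectral curve. This kernel changes sign, and as a result the usual assumption of a non-negative density of states fails in general: a breather can reach infinite velocity in finite time and turn backwards in time. For a plane wave of amplitude $A$ we prove that this never happens if the spectrum lies outside the ellipse with semi-axes $A\sinh(\pi/2)$ and $A\cosh(\pi/2)$, and that no smaller confocal ellipse has this property.

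## I. Introduction

A large random ensemble of solitons is described macroscopically by a kinetic equation. It goes back to Zakharov [2] for rarefied gases and to El and Kamchatnov [3] for dense ones. El and Tovbis [1] extended this description to breathers of the focusing nonlinear Schrödinger (fNLS) equation

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=0 .\tag{1}$$

From a thermodynamic limit of finite-gap spectra they obtained nonlinear dispersion relations for the density of states $u$ and its flux $v$. From the Whitham equations they obtained the kinetic equation $u_T+v_X=0$. Their derivation is formal, and it takes $u\ge0$ as an assumption. It is carried out for a plane wave background, with gases on finite-gap backgrounds proposed as a generalization.

Kuijlaars and Tovbis [4] subsequently proved solvability of the dispersion relations, and $u\ge 0$, for the *soliton* gas. Tovbis and Wang [5] gave error estimates for the thermodynamic limit of homogeneous gases. For breathers they assumed the existence of a solution with $u\ge0$. Roberti et al. [6] synthesized breather gases by Darboux transformations with random phases and tested the theory numerically. Deterministic limits of multi-breather solutions at fixed $x,t$ were studied in [7], and the scattering of Korteweg–de Vries (KdV) solitons on an elliptic background in [8]. Rigorous results related to kinetic equations concern a trial soliton in a modified KdV gas [9], the Toda lattice [10], and the positions of KdV solitons [11]. Hübner and Doyon [12] proved well-posedness of generalized hydrodynamics under a smallness condition that excludes most soliton gases. We know of no derivation of the breather gas kinetic equation from (1).

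This paper supplies one and determines when the equation holds in the form given in [1]. Section II introduces the backgrounds and the interaction kernel. In Sec. III we state the hydrodynamic limit of multi-breather solutions (Theorem 1). In Sec. IV we deduce the dispersion relations and the kinetic equation on an arbitrary finite-gap background (Theorem 2). In Sec. V we give the sharp condition for $u\ge0$ on a plane wave and show breakdown on every background (Theorem 3). All proofs are in the Appendix.

Several ideas are borrowed. The passage from a tau function to a variational problem is due to Lax and Levermore [13], and a route of this kind was suggested in [1]. Green energies were brought to the subject in [4]. Equation (12) below is the analogue of the fixed-point equation of [12], which builds on [14]. Our phase averages are variants of Mahler's inequality [15] and of Wegner's estimate [16].

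## II. Finite-gap backgrounds and multi-breather solutions

### A. The background

Equation (1) is the compatibility condition of the Lax pair

$$\Psi_x=\mathcal U\Psi,\quad \Psi_t=\mathcal V\Psi,\qquad \mathcal U=\begin{pmatrix}-i\lambda&\psi\\-\bar\psi&i\lambda\end{pmatrix},\quad \mathcal V=2\lambda\,\mathcal U+i\begin{pmatrix}|\psi|^2&\psi_x\\ \bar\psi_x&-|\psi|^2\end{pmatrix}.\tag{2}$$

Fix distinct points $\alpha_0,\dots,\alpha_g\in\mathbb C^+$ and put $R^2=\prod_k(\lambda-\alpha_k)(\lambda-\bar\alpha_k)$. Let $\mathcal L$ be the set of traceless matrix polynomials $L=\lambda^{g+1}\mathrm{diag}(1,-1)+\dots$ that are Hermitian for real $\lambda$ and satisfy $L^2=R^2I$. A *finite-gap background* of genus $g\geq0$ is a solution $\psi_0$ of (1) for which there is $L(x,t)\in\mathcal L$ with $L_x=[\mathcal U,L]$ and $L_t=[\mathcal V,L]$; see [17].

Let $\mathcal R$ be the compact Riemann surface of points $P=(\lambda,R)$. Write $P^*=(\lambda,-R)$, and let $\infty_\pm$ be the points where $R/\lambda^{g+1}\to\pm1$. Let $\mathcal R^+$ be the part of $\mathcal R$ over $\mathbb C^+$. A function is called *odd* if it changes sign under $P\mapsto P^*$. The Bloch solution $\Psi(P;x,t)$ is the solution of (2) whose value at $x=t=0$ is a unit eigenvector of $L(\lambda;0,0)$ with eigenvalue $R$. It remains an eigenvector of $L$ for all $x,t$.

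We denote by $p$ and $q$ the imaginary parts of the real normalized quasimomentum and quasienergy. They are the odd harmonic functions on $\mathcal R^+$ that vanish over the real axis and satisfy $p=\pm\operatorname{Im}\lambda+O(1)$ and $q=\pm2\operatorname{Im}\lambda^2+O(1)$ near $\infty_\pm$.

Let $G$ be the Dirichlet Green function of $\mathcal R^+$, normalized by $-\Delta G=2\pi\delta$. The *interaction kernel* is

$$K(P,P')=G(P,P')-G(P,P'^*).\tag{3}$$

The corresponding sum is the kernel of the soliton gas:

$$G(P,P')+G(P,P'^*)=G_0(\lambda,\lambda'):=\ln\left|\frac{\lambda-\bar\lambda'}{\lambda-\lambda'}\right|.\tag{4}$$

Hence $K$ is symmetric, odd in each argument, and $|K|\le G_0$.

*Example: the plane wave.* For $\psi_0=Ae^{2iA^2t}$ we have $L=i\,\mathcal U$ and $R^2=\lambda^2+A^2$. The substitution

$$\lambda=iA\cosh z,\qquad R=iA\sinh z,\qquad z=\xi+i\vartheta,\tag{5}$$

identifies $\mathcal R^+$ with the strip $|\vartheta|<\pi/2$. The involution $*$ becomes $z\mapsto-z$, and the main sheet is $\xi>0$. Here $p=\operatorname{Im}R=A\sinh\xi\cos\vartheta$ and $q=2\operatorname{Im}(\lambda R)$. With $\zeta=e^z$,

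$$G=\ln\left|\frac{\zeta+\bar\zeta'}{\zeta-\zeta'}\right|,\qquad \frac{RR'+\lambda\lambda'+A^2}{\lambda'-\lambda}=iA\,\frac{\zeta\zeta'-1}{\zeta'-\zeta}.$$

These two formulas give

$$K=\ln\left|\frac{\lambda'-\bar\lambda}{\lambda'-\lambda}\right|+\ln\left|\frac{RR'+\lambda\lambda'+A^2}{\bar RR'+\bar\lambda\lambda'+A^2}\right|,$$

which is exactly the breather kernel of [1].

### B. Multi-breather solutions

We recall the Darboux transformation [18]. Let $\Phi_1,\dots,\Phi_n$ be non-zero solutions of (2) at distinct points $\lambda_j\in\mathbb C^+$. Put $D_0=I$ and

$$D_k(\lambda)=\Big[I-\Pi_k+\frac{\lambda-\lambda_k}{\lambda-\bar\lambda_k}\,\Pi_k\Big]D_{k-1}(\lambda),$$

where $\Pi_k$ is the orthogonal projector onto $D_{k-1}(\lambda_k)\Phi_k$. The matrix $D_n$ does not depend on the order of the $\Phi_j$. It is unitary for real $\lambda$ and is a contraction in $\mathbb C^+$. It maps solutions of (2) for $\psi_0$ to solutions of (2) for a new smooth solution $\psi$ of (1), and

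$$|\psi|^2=|\psi_0|^2+\partial_x^2\ln\tau_n,\qquad \tau_n=\det\Big[\frac{\Phi_j^\dagger\Phi_k}{i(\bar\lambda_j-\lambda_k)}\Big]_{j,k=1}^n,\qquad \frac{\tau_k}{\tau_{k-1}}=\frac{|D_{k-1}(\lambda_k)\Phi_k|^2}{2\operatorname{Im}\lambda_k}.\tag{6}$$

Let $N$ be a large parameter. Take points $P_1,\dots,P_n\in\mathcal R^+$ that are not branch points and have distinct projections $\lambda_j$. Set

$$\Phi_j=e^{-Na_j}\Psi(P_j)+e^{Na_j+i\phi_j}\Psi(P_j^*),\qquad a_j\in\mathbb R.\tag{7}$$

The resulting solution $\psi_N$ is the general $n$-breather solution on $\psi_0$. The phases $\phi_j$ are taken independent and uniform on $[0,2\pi)$. The remaining data are deterministic and may depend on $N$. The Bloch solutions of $\psi_N$ are

$$Y_N(P;x,t)=|\det D_n(\lambda)|^{-1/2}D_n(\lambda)\Psi(P;x,t).$$

## III. Hydrodynamic scaling and the limit

We put $x=NX$, $t=NT$ and make two assumptions.

* **(H1)** The pairs $(\lambda_j,a_j)$ stay in a bounded set, and $N^{-1}\sum_j\delta_{(P_j,a_j)}$ converges weakly to a finite measure $\mu$ on $\mathcal R^+\times\mathbb R$. In particular $n=O(N)$.
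* **(H2)** The eigenvalues do not cluster:
$$\lim_{r\to0}\limsup_{N\to\infty}N^{-2}\sum_{j\ne k,\ |\lambda_j-\lambda_k|<r}G_0(\lambda_j,\lambda_k)=0 .$$

By lower semicontinuity these assumptions imply $\iint G_0\,d\mu\,d\mu<\infty$. Conversely, independent samples from any boundedly supported $\mu$ of finite energy satisfy them almost surely, by the strong law for U-statistics. The spectrum may be one- or two-dimensional. It may meet the bands, the branch points and the real axis, and there is no restriction on the density.

Write $h(P)=Xp(P)+Tq(P)$. For measurable $m(P,a)$ with $|m|\le1$ define

$$\mathcal F(m)=\int m\,(h-a)\,d\mu-\frac14\iint K(P,P')\,m\,m'\,d\mu\,d\mu',\tag{8}$$

$$\Theta(P;X,T)=h(P)-\frac12\int K(P,P')\,m'\,d\mu',\tag{9}$$

where primes refer to the variable $(P',a')$.

**Theorem 1.** *Let $\psi_0$ be any finite-gap background and assume (H1), (H2). For every $(X,T)\in\mathbb R^2$ the functional (8) attains its maximum $F(X,T)$, and all maximizers give the same function $\Theta$. As $N\to\infty$:*

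*(i) $N^{-1}\ln|Y_N(\cdot\,;NX,NT)|\to\Theta(\cdot\,;X,T)$ in $L^1_{\rm loc}(\mathcal R^+)$, in probability.*

*(ii) For every $T$ and every $\chi\in C_c^\infty(\mathbb R)$,*

$$\int\chi(X)\,\big(|\psi_N|^2-|\psi_0|^2\big)(NX,NT)\,dX\to2\int\chi''(X)F(X,T)\,dX\quad\text{in mean.}\tag{10}$$

Part (i) gives $\Theta$ a meaning in terms of the wave field: $\pm\Theta_X$ are the local growth rates of the solutions of the Zakharov–Shabat problem for $\psi_N$. The optimality condition for (8) is

$$m=\operatorname{sign}(\Theta-a)\quad\text{for $\mu$-a.e. $(P,a)$ with }\Theta(P)\neq a.\tag{11}$$

The curve $\Theta(P;X,T)=a$ thus plays the role of the world line of the breather with data $(P,a)$.

## IV. Nonlinear dispersion relations and kinetic equation

Let $\Lambda\subset\mathcal R^+$ be a finite union of compact smooth arcs with arc length $|dP|$, or a compact region with area $|dP|$. We write $Kf(P)=\int_\Lambda K(P,P')f(P')\,|dP'|$. A gas is called *regular* if $d\mu=\rho(P,a)\,|dP|\,da$, where $\rho\ge0$ has compact support and $\rho$, $\partial_a\rho$ are continuous on $\Lambda\times\mathbb R$. Put

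$$H(P,\theta)=\frac12\int\operatorname{sign}(\theta-a)\,\rho(P,a)\,da .$$

For the Cauchy problem we use the class of states considered in [1], with a strict constraint. A function $u_0(P,X)$ is *admissible* if it is $C^1$ in $X$ with values in $C(\Lambda)$, has compact support, and satisfies $u_0\ge0$ and $Ku_0<p$ on $\Lambda\times\mathbb R$.

**Theorem 2.** *(a) For a regular gas, $\Theta$ is the unique continuous solution of*

$$\Theta=h-K\big[H(\cdot,\Theta)\big],\tag{12}$$

*and it is $C^2$ in $(X,T)\in\mathbb R^2$. On $\Lambda$ define*

$$u=\rho(P,\Theta)\,\Theta_X,\qquad v=-\rho(P,\Theta)\,\Theta_T,\qquad \sigma=1/\rho(P,\Theta).$$

*Then for all $X,T$,*

$$Ku+\sigma u=p,\qquad Kv+\sigma v=-q,\tag{13}$$

$$u_T+v_X=0,\qquad v\,(p-Ku)=-u\,(q+Kv).\tag{14}$$

*Where $\rho(P,\Theta)=0$, the products $\sigma u$ and $\sigma v$ stand for $\Theta_X$ and $-\Theta_T$. The weak limit of $|\psi_N|^2-|\psi_0|^2$ is $4\int_\Lambda p\,u\,|dP|$.*

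*(b) Every admissible $u_0$ is the value of $u$ at $T=0$ for some regular gas. Call a $C^1$ solution of (14) classical if it is admissible at each time and vanishes for large $|X|$, locally uniformly in $T$. Any classical solution with datum $u_0$ coincides with $(u,v)$ on its interval of existence. The pair $(u,v)$ is classical as long as $\Theta_X>0$ on $\Lambda\times\mathbb R$.*

For the plane wave, (13) are the solitonic dispersion relations of the breather gas in [1]. For $g\ge1$ they are the relations of the generalized breather gas. Where $p\neq0$ and $\Theta_X\ne0$, the velocity $s=-\Theta_T/\Theta_X$ satisfies $v=su$ and the equation of state

$$s(P)=s_0(P)+\frac1{p(P)}\int_\Lambda K(P,P')\,[s(P)u(P')-v(P')]\,|dP'|,\qquad s_0=-\frac qp .$$

The form (13), (14) remains meaningful when $s$ is infinite.

*Example: Akhmediev gas.* Let $\Lambda$ lie on the segment $\xi=0$ in (5). Then $p=0$ on $\Lambda$, so (12) does not involve $X$ there, and $u\equiv0$. The gas is described by the flux $v(P,T)$ alone.

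## V. Sign of the density of states

Since $u=\rho\,\Theta_X$, the density of states has the sign of $\Theta_X$. In the absence of a gas, $\Theta_X=p$ vanishes on the bands of the background. A gas displaces this nodal set, and the question is whether it can reach $\Lambda$. In the coordinates (5), the region $\xi\ge S>0$ is the part of the main sheet where

$$\Big(\frac{\operatorname{Re}\lambda}{\sinh S}\Big)^2+\Big(\frac{\operatorname{Im}\lambda}{\cosh S}\Big)^2\ge A^2 .$$

**Theorem 3.** *(a) Let $\psi_0$ be a plane wave and $\Lambda\subset\{\xi\ge\pi/2\}$. For every continuous $\sigma>0$ the solution $u$ of (13) is positive. Every admissible datum gives a unique classical solution of (14) for all times. This solution is the hydrodynamic limit of exact solutions of (1), in the sense of Theorem 1.*

*(b) Let $\psi_0$ be a plane wave and $0<S<\pi/2$. There are $\Lambda\subset\{\xi>S\}$ and an admissible datum with the following properties.*

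* *The classical solution ceases to exist in finite time.*
* *At some point of the evolution $u=0$ and $v\ne0$, so that the velocity is infinite.*
* *At some point $u<0$, although $\sigma$ is positive and continuous on $\Lambda$ there.*

*(c) On every finite-gap background there are $\Lambda\subset\{p>0\}$ and an admissible datum with the properties listed in (b).*

The solutions $\psi_N$ stay smooth through this breakdown, and Theorems 1 and 2(a) continue to describe them. A world line acquires a horizontal tangent, and the number of times it crosses the line $T=\mathrm{const}$ changes from one to at least three. Breathers with the same eigenvalue are thus created in pairs, and $u$ counts the crossings with a sign.

The unsigned density is recovered from the local Lyapunov exponent $|\Theta_X|$. Off the nodal set, the Thouless expression $(2\pi)^{-1}\Delta|\Theta_X|$ is the projection of $|u|\,|dP|$ to $\mathbb C^+$.

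## VI. Summary and Outlook

We have derived the dispersion relations and the kinetic equation of breather gas from the fNLS equation, on every finite-gap background and globally in time. The equation is valid in general only with a signed density of states. On a plane wave, the version with $u\ge0$ is guaranteed by a sharp condition on the location of the spectrum. Some questions are not settled here.

* We have treated the moduli of the Bloch solutions. The carrier wave relations of [1] concern their arguments and are not derived.
* Our solutions are multi-breathers with random phases. We make no claim about prescribed phases, or about solutions of the Whitham equations of growing genus.
* The analogue of the ellipse for backgrounds of positive genus is unknown.

## Appendix: Mathematical Underpinnings

Constants $C$ do not depend on $N$. We write $y^-=\max(-y,0)$.

### A. Darboux transformations along Bloch solutions

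**Lemma 1.** *Let $D_n$ be built from $\Phi_k=\Psi(P_k)$, $k=1,\dots,n$, where the $P_k$ are not branch points and have distinct projections. Then on $\mathcal R^+$*

$$\ln|D_n(\lambda)\Psi(P;x,t)|=xp(P)+tq(P)-\sum_{k=1}^nG(P,P_k)+O(1),$$

*with a bound that depends only on $\mathcal R$.*

*Proof.* The set $\mathcal L$ is compact, because it is closed and $\|L(\lambda)\|=|R|$ for real $\lambda$. For $L\in\mathcal L$ the matrix $L(\lambda)-RI$ has rank one at every finite point of $\mathcal R$. At a branch point this holds because $R^2$ has a simple zero, so that $L\ne0$. At $\infty_\pm$ it holds after division by $\lambda^{g+1}$.

The kernel of this matrix is therefore a line that is holomorphic in $P$ and jointly continuous in $(L,P)$. Let $e$ be a non-vanishing local holomorphic section of the line. The 2-form $\kappa_L=\Delta\ln|e|$ does not depend on the choice of $e$. By the Cauchy estimates it is bounded on $\mathcal R$, uniformly in $L\in\mathcal L$.

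We claim that $L_k=D_kLD_k^{-1}$ belongs to $\mathcal L$. Suppose that $L_{k-1}$ does. The residue of $L_k$ at $\lambda_k$ is

$$(\lambda_k-\bar\lambda_k)(I-\Pi_k)L_{k-1}(\lambda_k)\Pi_k .\tag{A1}$$

It vanishes, because $\Pi_k$ projects onto an eigenvector of $L_{k-1}(\lambda_k)$. The residue at $\bar\lambda_k$ is its adjoint. So $L_k$ is a polynomial, and the other defining properties of $\mathcal L$ are clearly preserved.

Locally $D_n\Psi$ is a holomorphic section of the eigenline of $L_n(x,t)$, divided by the norm of a non-vanishing section of the eigenline of $L(0,0)$. Its zeros in $\mathcal R^+$ are $P_1,\dots,P_n$. They are simple, since $\det D_n$ has simple zeros and $\Psi(P_k)$, $\Psi(P_k^*)$ are independent. Hence

$$Z=\ln|D_n\Psi|-xp-tq+\sum_kG(\cdot,P_k)\quad\text{satisfies}\quad\Delta Z=\kappa_{L_n(x,t)}-\kappa_{L(0,0)} .$$

Over the real axis $Z=0$, since $D_n$ is unitary and $\mathcal U,\mathcal V$ are anti-Hermitian there.

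Near $\infty_\pm$ the direction of $\Psi$ is within $O(1/|\lambda|)$ of a coordinate axis. By (2), $\partial_x\ln|\Psi|=\pm\operatorname{Im}\lambda+O(1)$ and $\partial_t\ln|\Psi|=\pm2\operatorname{Im}\lambda^2+O(1)$. Also $D_n\to I$, so $Z$ is bounded near $\infty_\pm$. Therefore $Z$ is the Green potential of $-\Delta Z/2\pi$, and it is uniformly bounded. ∎

### B. The tau function and the variational problem

**Lemma 2.** *Let $W=\sum_{\varepsilon\in\{\pm1\}^n}W_\varepsilon\prod_{j:\,\varepsilon_j=-1}e^{i\phi_j}$, where the $W_\varepsilon$ are non-zero vectors in a Hilbert space. Then $\|W\|\le2^n\max_\varepsilon\|W_\varepsilon\|$. For every $\varepsilon$,*

$$\mathbb E\big[\ln(\|W\|/\|W_\varepsilon\|)\big]^-\le Cn .$$

*Proof.* The first bound is the triangle inequality. For the second, note that $C_1=\sup_{c\in\mathbb C}\mathbb E|1+ce^{i\phi}|^{-1/2}$ is finite. Projecting onto $y$ or onto $y'$ gives

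$$\mathbb E\|y+e^{i\phi}y'\|^{-1/2}\le C_1\min(\|y\|^{-1/2},\|y'\|^{-1/2}).$$

Applying this to one phase at a time, we get $\mathbb E\|W\|^{-1/2}\le C_1^n\|W_\varepsilon\|^{-1/2}$. By Jensen's inequality the expectation in the lemma is at most $2\ln(1+C_1^n)$. ∎

The matrix in (6) is the Gram matrix of the vectors $\Phi_j\otimes e^{i\lambda_jy}$ in $\mathbb C^2\otimes L^2(0,\infty)$. Thus $\tau_n=\|W\|^2$, where $W$ is their exterior product. By (7), $W$ has the form in Lemma 2. The coefficient $W_\varepsilon$ is the exterior product built from $e^{-\varepsilon_jNa_j}\Psi(P_j^\varepsilon)$, where $P_j^\varepsilon=P_j$ if $\varepsilon_j=1$ and $P_j^\varepsilon=P_j^*$ otherwise.

By (3) and (4), $2G(P_j^\varepsilon,P_k^\varepsilon)=G_0(\lambda_j,\lambda_k)+\varepsilon_j\varepsilon_kK(P_j,P_k)$. Apply the last formula of (6) and Lemma 1 for $k=1,\dots,n$. This gives

$$\ln\|W_\varepsilon\|=c_N+N^2\mathcal F_N(\varepsilon)+O(N),$$

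$$\mathcal F_N(\varepsilon)=\frac1N\sum_j\varepsilon_j\big(h(P_j)-a_j\big)-\frac1{4N^2}\sum_{j\ne k}\varepsilon_j\varepsilon_kK(P_j,P_k),$$

where $c_N$ does not depend on $\varepsilon,X,T$. Lemma 2 then yields, uniformly in $X,T$,

$$\mathbb E\,\Big|\tfrac12\ln\tau_n-c_N-N^2\max_\varepsilon\mathcal F_N\Big|\le CN .\tag{A2}$$

*The continuum limit.* Suppose that $N^{-1}\sum_j\varepsilon_j\delta_{(P_j,a_j)}\to m\mu$ weakly. Multiply $K$ by a continuous cutoff that vanishes for $|\lambda-\lambda'|<r/2$ and equals one for $|\lambda-\lambda'|>r$. The resulting kernel is continuous. Since $|K|\le G_0$, the error tends to zero with $r$, by (H2) in the sum and by finiteness of the energy in the integral. Hence $\mathcal F_N(\varepsilon)\to\mathcal F(m)$.

Every sequence of sign vectors has a subsequence that converges in this sense, with $|m|\le1$. Conversely, every $m$ with $|m|\le1$ is such a limit. To see this, partition the support into small cells with $\mu$-null boundaries, match the mean of $m$ in each cell, and refine the partition slowly.

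It follows that $\mathcal F$ attains its maximum and that $\max\mathcal F_N\to F$. Moreover, every limit point of maximizers of $\mathcal F_N$ maximizes $\mathcal F$. The convergence is locally uniform in $(X,T)$, since the functions $\max\mathcal F_N$ are uniformly Lipschitz. Inserting (A2) into (6) and integrating twice by parts proves Theorem 1(ii).

*Uniqueness of $\Theta$.* Let $\omega$ be a signed measure on $\mathcal R^+$ with $\iint G_0\,d|\omega|\,d|\omega|<\infty$, and let $\omega^*$ be its image under $*$. Then $K\omega=G(\omega-\omega^*)$, and the usual identity for Green energy gives

$$\iint K\,d\omega\,d\omega=\frac12\iint G\,d(\omega-\omega^*)\,d(\omega-\omega^*)=\frac1{4\pi}\int_{\mathcal R^+}|\nabla K\omega|^2 .\tag{A3}$$

So $\mathcal F$ is concave, and it is strictly concave along any segment whose endpoints have different potentials (9). This proves that $\Theta$ is unique. The first variation of $\mathcal F$ is $\int\delta m\,(\Theta-a)\,d\mu$, so (11) is necessary and sufficient for a maximum.

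### C. Growth of the Bloch solutions

Fix $(X,T)$ and a maximizer $\varepsilon$ of $\mathcal F_N$. Put

$$\Theta_N=\frac1N\ln|Y_N|,\qquad \Theta_N^\varepsilon=h-\frac1{2N}\sum_j\varepsilon_jK(\cdot,P_j),\qquad E_N=\Theta_N-\Theta_N^\varepsilon .$$

By Sec. B, $\Theta_N^\varepsilon\to\Theta$ in the sense of distributions. Since $\ln|\det D_n|=-\sum_jG_0(\lambda,\lambda_j)$, we have

$$NE_N(P)=\ln|D_n\Psi(P)|-Nh(P)+\sum_jG(P,P_j^\varepsilon).\tag{A4}$$

Let $f$ be a smooth probability density supported in a small disc of $\mathcal R^+$ that contains no branch point. We show that $\mathbb E|\int E_Nf|\to0$.

*Lower bound.* Let $Q_1,\dots,Q_k$ be independent points with density $f$, where $k=\lceil\sqrt N\rceil$. Let $W_Q$ be the exterior product of the vectors $\Psi(Q_l)\otimes e^{i\lambda(Q_l)y}$. Hadamard's inequality, applied to the components of these vectors orthogonal to the factors of $W$, together with (6) gives

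$$\ln\frac{\|W\wedge W_Q\|}{\|W\|}\le\sum_l\Big[\ln|D_n\Psi(Q_l)|-\tfrac12\ln\big(2\operatorname{Im}\lambda(Q_l)\big)\Big].$$

On the other hand, (6) and Lemma 1 give

$$\ln\frac{\|W_\varepsilon\wedge W_Q\|}{\|W_\varepsilon\|}=\sum_l\Big[Nh(Q_l)-\sum_jG(Q_l,P_j^\varepsilon)-\tfrac12\ln\big(2\operatorname{Im}\lambda(Q_l)\big)\Big]-\sum_{l<l'}G(Q_l,Q_{l'})+O(k).$$

Our choice of $\varepsilon$ ensures that $\ln(\|W\|/\|W_\varepsilon\|)\le CN$. Subtracting the two relations and using (A4), we obtain

$$N\sum_lE_N(Q_l)\ge\ln\frac{\|W\wedge W_Q\|}{\|W_\varepsilon\wedge W_Q\|}-\sum_{l<l'}G(Q_l,Q_{l'})-CN .$$

Average over the points $Q_l$ and apply Lemma 2 to $W\wedge W_Q$. The result is

$$\mathbb E\Big[\int E_Nf\Big]^-\le\frac{C(N+k^2)}{Nk}\le\frac C{\sqrt N}.\tag{A5}$$

*Upper bound.* The matrix $\tilde L=D_nLD_n^{-1}$ is rational in $\lambda$, with simple poles at $\lambda_j$ and $\bar\lambda_j$. Denote its residues there by $r_j$ and $r_j^\dagger$.

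To estimate $r_j$, perform the $j$-th Darboux step last. The projector of that step is onto $y_++e^{i\phi_j}y_-$. Here $y_\pm$ are eigenvectors of the preceding Lax matrix with eigenvalues $\pm R(P_j)$, and they do not depend on $\phi_j$. Formula (A1) gives

$$\|r_j\|=4\operatorname{Im}\lambda_j\,|R(P_j)|\,\frac{|\det(y_+,y_-)|}{|y_++e^{i\phi_j}y_-|^2}.$$

The mean of $|y_++e^{i\phi}y_-|^{-2}$ over $\phi$ is

$$\big[(|y_+|^2+|y_-|^2)^2-4|y_+^\dagger y_-|^2\big]^{-1/2}\le\big(2|\det(y_+,y_-)|\big)^{-1}.$$

Hence $\mathbb E\|r_j\|\le2\operatorname{Im}\lambda_j\,|R(P_j)|\le C$.

The polynomial part of $\tilde L$ has degree $g+1$, and $\|\tilde L\|=|R|$ on the real axis. Evaluating at $g+2$ fixed real points far from all $\lambda_j$ bounds the coefficients of this part by $C(1+\sum_j\|r_j\|)$. Since $|\lambda-\lambda_j|^{-1}$ is locally integrable, $\mathbb E\int\|\tilde L\|f\le CN$.

The matrix $(I+\tilde L/R)/2$ is the projector onto $Y_N(P)$ along $Y_N(P^*)$. Its norm is therefore

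$$\frac{|Y_N(P)|\,|Y_N(P^*)|}{|\det(Y_N(P),Y_N(P^*))|}.$$

The denominator equals $|\det(\Psi(P),\Psi(P^*))|$. This Wronskian is constant in $x,t$, and so is at most one. As $\Theta_N^\varepsilon$ is odd, we get

$$E_N(P)+E_N(P^*)\le N^{-1}\ln\big(1+\|\tilde L\|/|R|\big).$$

By Jensen's inequality, the integral of the right-hand side against $f$ has mean $O(N^{-1}\ln N)$. Combining this with (A5), for $f$ and for its image under $*$, gives $\mathbb E|\int E_Nf|\le CN^{-1/2}$.

*Conclusion.* Choose a countable dense family of test functions supported away from the branch points. Every subsequence has a further subsequence along which, almost surely, $\int\Theta_Nf\to\int\Theta f$ for the whole family. Now

$$\Theta_N=\frac1N\ln|D_n\Psi|+\frac1{2N}\sum_jG_0(\lambda,\lambda_j).$$

The second term converges in $L^1_{\rm loc}$ by (H1). The first term is at most $h+C/N$, by Lemma 1 with $n=0$ and the contraction property of $D_n$. Locally it is subharmonic up to a smooth term of order $1/N$.

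A sequence of subharmonic functions on a connected open set that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [19, Theorem 4.1.9]. The first alternative is excluded here, and every limit has been identified off finitely many points. This proves Theorem 1(i). ∎

### D. Dispersion relations and the Cauchy problem

The bound $|K|\le G_0$ makes the functions $K(P,\cdot)$ uniformly integrable on $\Lambda$. So $K$ is a compact operator from $L^\infty(\Lambda)$ to the continuous functions on the closure of $\mathcal R^+$, and $Kf$ vanishes on the boundary.

For continuous $V\ge0$ the operator $w\mapsto w+K[Vw]$ is invertible on $C(\Lambda)$. Indeed, if $w+K[Vw]=0$, then $\int Vw^2+\int Vw\,K[Vw]=0$. By (A3), $Vw=0$ almost everywhere, and so $w=0$. The Fredholm alternative then applies.

For a regular gas the set $a=\Theta(P)$ is $\mu$-null. Conditions (9) and (11) are therefore equivalent to (12), which has exactly one solution. The linearization of (12) is the operator above with $V=\rho(\cdot,\Theta)$. By the implicit function theorem, $\Theta$ is $C^2$ in $(X,T)$.

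Note that $u=\partial_XH(P,\Theta)$ and $v=-\partial_TH(P,\Theta)$. This gives $u_T+v_X=0$. Differentiating (12) gives

$$\Theta_X=p-Ku,\qquad\Theta_T=q+Kv,$$

which are (13). The second equation of (14) is the identity $v\Theta_X=-u\Theta_T$.

The function $F$ is a maximum of affine functions of $X$, so it is convex. It has the subgradient $\int mp\,d\mu=2\int_\Lambda pH(P,\Theta)\,|dP|$, which is $C^1$ in $X$. Hence $2F_{XX}=4\int_\Lambda pu\,|dP|$. This proves Theorem 2(a).

Now let $u_0$ be admissible. Taking $|X|$ large shows that $p>0$ on $\Lambda$. Put

$$M_0(P,X)=\frac12\int\operatorname{sign}(X-X')\,u_0(P,X')\,dX',\qquad\theta_0=Xp-KM_0 .$$

Then $\partial_X\theta_0=p-Ku_0>0$, and $X\mapsto\theta_0$ is a bijection of $\mathbb R$. Define $\rho$ by $\rho(P,\theta_0)=u_0/\partial_X\theta_0$. This is a regular gas with $H(P,\theta_0)=M_0$. So $\theta_0$ solves (12) at $T=0$, and $u=u_0$ there.

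Given a classical solution $(\hat u,\hat v)$ with datum $u_0$, define $M$ from $\hat u$ in the same way and put $\theta=h-KM$. Then $M_X=\hat u$, $M_T=-\hat v$ and $\theta_X>0$. The level curves of $\theta(P;\cdot,\cdot)$ are graphs over the whole time interval. The second equation of (14) says that $M$ is constant along them. Hence $M=H(P,\theta)$ at all times, so $\theta$ solves (12) and $(\hat u,\hat v)=(u,v)$.

Finally, $\Theta-h$ is bounded, so $u$ and $v$ vanish for large $|X|$. If $\Theta_X>0$, then $u\ge0$ and $Ku<p$. This proves Theorem 2(b). ∎

### E. Sign of the density of states

For continuous $V\ge0$ on $\Lambda$, let $w=w_V$ be the odd function on $\mathcal R^+$ that solves $w=p-K[Vw]$. Then $\Theta_X=w_V$ with $V=\rho(\cdot,\Theta)$, and the solution of (13) is $u=Vw_V$ with $V=1/\sigma$. We have

$$\Delta w=2\pi w\,\big(V|dP|+(V|dP|)^*\big).\tag{A6}$$

Steps 1–3 concern the plane wave.

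*Step 1. A Poisson formula.* Let $\mathcal Q_S$ be the rectangle $|\xi|<S$, $|\vartheta|<\pi/2$. Let $\varphi$ map it conformally onto the unit disc, with $\varphi(0)=0$ and $\varphi'(0)>0$. This map is odd. It sends the right side to an arc $\{e^{i\gamma}:|\gamma|\le\beta\}$, where $\beta/\pi<1/2$ is the harmonic measure of that side seen from $0$. By symmetry $\beta=\pi/4$ for the square $S=\pi/2$. By monotonicity of harmonic measure, $\beta>\pi/4$ for $S<\pi/2$.

Suppose $d$ is odd, harmonic in $\mathcal Q_S$, continuous on its closure, and zero on its horizontal sides. Then

$$d(z)=\int_{-\beta}^{\beta}k(\varphi(z),\gamma)\,d\big(\varphi^{-1}(e^{i\gamma})\big)\,d\gamma,\qquad k(y,\gamma)=\frac{1-|y|^2}{2\pi}\Big[\frac1{|y-e^{i\gamma}|^2}-\frac1{|y+e^{i\gamma}|^2}\Big].\tag{A7}$$

The kernel $k$ has the sign of $\operatorname{Re}(ye^{-i\gamma})$.

*Step 2. Proof of Theorem 3(a).* Let $\Omega=\{\xi>|\vartheta|\}$ inside the strip. We need the following minimum principle. Suppose that $d$ is odd and continuous on the closed strip, and that

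* $d$ vanishes on the edges of the strip and is harmonic in the square $\mathcal Q_{\pi/2}$;
* $\liminf_{\xi\to+\infty}\min_\vartheta d\ge0$;
* $d$ is superharmonic in $\Omega\cap\{d<0\}$.

Then $d\ge0$ on $\{\xi\ge\pi/2\}$.

To prove it, suppose that $\inf_{\xi\ge\pi/2}d=-c<0$. The infimum is attained at a point of $\Omega$. The map $\varphi$ of the square sends the triangle $\Omega\cap\mathcal Q_{\pi/2}$ onto the sector $|\arg y|<\pi/4$. There $k\ge0$ and $\int k\,d\gamma\le1$, so (A7) gives $d\ge-c$ in the triangle. Thus $d$ has a negative interior minimum in the connected set $\Omega$, which forces $d\equiv-c$ in $\Omega$. This contradicts $d=0$ on the edges.

Let $\Lambda\subset\{\xi\ge\pi/2\}$, and write $w_\kappa=w_{\kappa V}$ for $\kappa\ge0$. By (A6) the principle applies to $w_\kappa$, so $w_\kappa\ge0$ on $\{\xi\ge\pi/2\}$. For $\kappa'>\kappa$, the difference $d=w_\kappa-w_{\kappa'}$ satisfies in $\Omega$

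$$\Delta d=2\pi\big[\kappa d-(\kappa'-\kappa)w_{\kappa'}\big]V|dP| .$$

The principle applies again and shows that $w_\kappa$ is non-increasing in $\kappa$ on $\Lambda$.

By Sec. D, $w_\kappa(P)$ is real analytic in $\kappa\in[0,\infty)$. If $w_1(P)=0$ at some $P\in\Lambda$, then $w_\kappa(P)=0$ for all $\kappa\ge1$, and hence for all $\kappa$. This contradicts $w_0=p>0$. So $w_V>0$ on $\Lambda$ for every $V$, and Theorem 2(b) completes the proof of (a).

*Step 3. A negative value of $w$ in $\{\xi>S\}$.* We first note the bound

$$|w|+\int_\Lambda G_0(\lambda,\lambda')\,V|w|\,|dP'|\le\operatorname{Im}\lambda .\tag{A8}$$

Indeed, $|w|$ is a function of $\lambda$. By (A6) it is subharmonic in $\mathbb C^+$, with Riesz measure at least the projection of $V|w|\,|dP|$. So $\operatorname{Im}\lambda-|w|$ is a bounded superharmonic function that vanishes on $\mathbb R$, and it dominates the Green potential of this measure.

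Fix $S<S'<\pi/2$ and use (A7) in $\mathcal Q_{S'}$. Choose $\delta>0$ with $2\beta-2\delta>\pi/2$. Call the part of the right side with $\beta-\delta<\gamma<\beta$ the *window*, and the rest of that side the *wall*. Fix $z_1\in\mathcal Q_{S'}$ with $\operatorname{Re}z_1>S$ and $-\beta<\arg\varphi(z_1)<-\beta+\delta$. Then $k(\varphi(z_1),\gamma)$ is bounded, and it is negative on the window.

Let $\Lambda_1$ be the wall with a piece of length $\delta'$ removed at its lower end, and let $V=\kappa$ on $\Lambda_1$. Suppose that $w\ge0$ in $\{\xi>S\}$ for all $\delta'$ and $\kappa$.

Since $w-p$ is bounded, the maximum principle gives $w\ge Ae^{S'}\sinh(\xi-S')\cos\vartheta$ for $\xi>S'$. Apply Harnack's inequality in $\{\xi>S\}$ with the whole wall removed. It gives $w\ge c>0$ on a fixed subarc of the window, with $c$ independent of $\delta'$ and $\kappa$. So the window contributes at most $-c'<0$ to (A7) at $z_1$, with $c'$ also independent of them.

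By (A8), the removed piece contributes $O(\delta')$. Again by (A8), $\int_{\Lambda_1}|w|\,|dP|\to0$ as $\kappa\to\infty$ for fixed $\delta'$. Hence $w(z_1)<0$ for small $\delta'$ and large $\kappa$, which is a contradiction.

Therefore, for some $\delta'$ and $\kappa$, there is a point $P_1$ with $\xi>S$ and $w(P_1)<0$. If $P_1\notin\Lambda_1$, add to $\Lambda_1$ a short vertical segment through $P_1$ that carries a small positive constant value of $V$. By continuity $w(P_1)$ stays negative. Call the resulting set $\Lambda$. The free velocity $s_0=2A\cosh2\xi\,\sin\vartheta/\sinh\xi$ is strictly monotone on vertical segments. We have obtained $\Lambda$, $V$ and $P_1$ such that

$$p>0\text{ and }V>0\text{ on }\Lambda,\qquad P_1\in\Lambda,\quad w_V(P_1)<0,\qquad\text{the level sets of }s_0\text{ are }|dP|\text{-null}.\tag{A9}$$

*Step 4. Property (A9) on any background.* The odd harmonic function $p$ vanishes at the branch points, and its zeros are not isolated. Take a zero $P_0\in\mathcal R^+$ that is not a branch point. It lies in the closure of $\{p>0\}$, and $K(P_0,P')\to+\infty$ as $P'\to P_0$. So there is a closed disc $\Lambda_1\subset\{p>0\}$ on which $K(P_0,\cdot)>0$. For $V=\kappa$ on $\Lambda_1$ with small $\kappa$,

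$$w(P_0)=-\kappa\int_{\Lambda_1}K(P_0,P')\,p(P')\,|dP'|+O(\kappa^2)<0 .$$

Choose $P_1\notin\Lambda_1$ near $P_0$ with $p(P_1)>0$ and $w(P_1)<0$. Add a small disc around $P_1$ that carries a small positive value of $V$. The level sets of $s_0$ have zero area, because they are zero sets of the non-constant harmonic functions $q+cp$. Thus (A9) holds.

*Step 5. Proof of Theorem 3(b) and (c).* Assume (A9). Take $\rho(P,a)=V(P)\chi(a)$, where $\chi\ge0$ is smooth, even and compactly supported, with $\chi(0)=1$. Then $H(P,0)=0$, so $\Theta=0$ at $X=T=0$. At this point $\sigma=1/V$ and $\Theta_X=w_V$, so $u(P_1)<0$.

We now show that the state is admissible at an early time $T_0<0$, which we take as the initial time. Since $\Theta-h$ is bounded, $\rho(P,\Theta)\ne0$ requires

$$|s_0(P)-X/T_0|\le C/|T_0| .$$

The level sets of $s_0$ are null, so the measure of this set of points $P$ tends to zero as $T_0\to-\infty$, uniformly in $X$. By uniform integrability of $K$, the norm of the operator $w\mapsto K[\rho(\cdot,\Theta)w]$ also tends to zero. Hence $\Theta_X\to p>0$ uniformly on $\Lambda\times\mathbb R$, and $u(\cdot,\cdot,T_0)$ is admissible for large $|T_0|$. By the uniqueness argument of Sec. D, the classical solution with this datum cannot exist on all of $[T_0,0]$.

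Finally, consider the $C^2$ function $\theta(X,T)=\Theta(P_1;X,T)$. It tends to $\pm\infty$ as $X\to\pm\infty$, uniformly for $T_0\le T\le0$. It is increasing in $X$ at $T=T_0$, while $\theta(0,0)=0$ and $\theta_X(0,0)<0$. By Sard's theorem there is a regular value $a$ near $0$ with $\chi(a)>0$ that is taken once at $T=T_0$ and at least three times at $T=0$.

If $\theta_X$ had no zero on this level set for $T_0\le T\le0$, the number of solutions of $\theta(X,T)=a$ would not depend on $T$. So $\theta_X=0$ at some point of the level set, and $\theta_T\ne0$ there because $a$ is a regular value. At that point $u=0$ and $v\ne0$. ∎
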